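# Collision probabilities for any number of second-class particles in ASEP rarefaction fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari, Gonçalves and Martin computed the collision probability of two second-class particles in ASEP, started at distance one or two in the step configuration. We compute the probability that $n$ adjacent second-class particles never collide, for every $n$, every asymmetry and every two-sided Bernoulli rarefaction fan. When the right density is zero we allow arbitrary initial gaps and obtain a Pfaffian. We also treat two particles at any two sites of the step, and give a general formula for all finite perturbations of Bernoulli data. The proofs rest on a time-reversal symmetry of second-class particles in equilibrium and on a determinant identity for the multi-type stationary measure.

## 1. Introduction and results

### 1.1 The model

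Fix $q\in[0,1)$ and put
$$\kappa=1-q,\qquad v(r)=\kappa(1-2r).$$
We use the convention $0^0=1$.

A configuration assigns to each site of $\mathbb Z$ a value in a totally ordered set. Smaller values have higher priority. Each bond $(k,k+1)$, called bond $k$, carries independent Poisson clocks of rates $1$ and $q$. In the (rightward) ASEP, the first clock sorts the two values into decreasing order and the second sorts them into increasing order. In the *leftward* ASEP these roles are exchanged. Using the same clocks for several configurations is the basic coupling. The dynamics commutes with nondecreasing maps of the values.

Write $\bullet<*<\circ$ for a first-class particle, a second-class particle and a hole. Fix $0\le\rho<\lambda\le1$ and a word $\mathbf b\in\{\bullet,*,\circ\}^N$ containing $n\geq1$ letters $*$. Under $P_{\mathbf b}$ the initial configuration is $\mathbf b$ on $[1,N]$. The other sites independently carry $\bullet$ or $\circ$, with particle density $\lambda$ on $(-\infty,0]$ and $\rho$ on $(N,\infty)$. The case $(\lambda,\rho)=(1,0)$ is *step data*.

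Let $\tau$ be the first time a clock rings on a bond occupied by two second-class particles. For $t<\tau$, let $X_1(t)<\dots<X_n(t)$ be their positions, and put $R_i(t)=v^{-1}(X_i(t)/t)$. We will show that the weak limit
$$\mu_{\mathbf b}=\lim_{t\to\infty}P_{\mathbf b}\big(\tau>t,\ R(t)\in\cdot\,\big)$$
exists and is carried by
$$\mathcal C=\{u:\lambda>u_1>\dots>u_n>\rho\}.$$
Its total mass is $P_{\mathbf b}(\tau=\infty)$.

### 1.2 Previous results

The main theorem of Ferrari, Gonçalves and Martin [FGM] concerns step data. Their jump rates $p,1-p$ correspond to $q=(1-p)/p$, and they prove
$$P_{**}(\tau<\infty)=\frac{1+p}{3p}=\frac{2+q}{3},\qquad P_{*\circ*}(\tau<\infty)=\frac{1+2p^2}{6p^2}=\frac{3+2q+q^2}{6}.\tag{1.1}$$

For TASEP ($q=0$) with step data, Amir, Angel and Valkó [AAV] proved the value $2/(m+2)$ conjectured in [FGM] for initial distance $m$. They also found a Vandermonde density for increasing consecutive speeds. Related TASEP formulas appear in [AL, CH].

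For $q>0$, Aggarwal, Corwin and Ghosal [ACG] constructed the speed process. Martin [M] described the multi-type stationary measures and computed the joint law of two neighbouring speeds, completing a result of [AAV].

Borodin and Bufetov [BB] used colour–position symmetry to study the positions of second-class particles in finite perturbations of the step. The limiting speed of a *single* second-class particle is known for Bernoulli data [FK, FGM]. For arbitrary rarefaction data it is due to Cator and Pimentel [CP] when $q=0$, and to Bufetov and Dordzhiev [BD] when $q>0$. The paper [BD] also announces a two-particle extension for TASEP.

To my knowledge, (1.1) and its mirror image were the only explicit collision probabilities in the fan for $q>0$.

### 1.3 New results

Put
$$z_n=\prod_{k=0}^{n-1}\big(\lambda(1-\rho)-q^k\rho(1-\lambda)\big).$$

**Theorem 1 (any number of particles, any fan).** Let $\mathbf b=*^n$. Then $\mu_{\mathbf b}$ has density
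$$\frac{n!\,\kappa^{n(n-1)/2}}{z_n}\prod_{i<j}(u_i-u_j)\qquad\text{on }\mathcal C,$$
and
$$P_{\mathbf b}(\tau=\infty)=\frac{\kappa^{n(n-1)/2}(\lambda-\rho)^{n(n+1)/2}}{z_n}\prod_{1\le i<j\le n}\frac{j-i}{j+i}.$$

In particular, two adjacent second-class particles avoid each other forever with probability
$$\frac{(1-q)(\lambda-\rho)^2}{3\big(\lambda(1-\rho)-q\rho(1-\lambda)\big)}.$$

For integers $x,y\ge1$ define
$$F_x(r)=(1-r/\lambda)(1-\kappa r)^{x-1},\qquad f_x=-F_x',\qquad e(x,y)=1-2\int_0^\lambda f_x(r)F_y(r)\,dr.$$

**Theorem 2 (arbitrary gaps).** Let $\rho=0$. Let $\mathbf b$ have second-class particles at $1\le x_1<\dots<x_n$ and holes elsewhere. Then $\mu_{\mathbf b}$ has density $\det[f_{x_i}(u_j)]_{i,j\le n}$ on $\mathcal C$, and
$$P_{\mathbf b}(\tau=\infty)=\operatorname{Pf}\,[e(x_i,x_j)]_{i,j\le n}.\tag{1.2}$$
For odd $n$, the matrix is bordered skew-symmetrically by a last column of ones.

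For step data this gives the following.

(a) Two particles at distance $m$, that is $\mathbf b=*\circ^{m-1}*$, collide with probability
$$\frac{2}{(m+1)(m+2)}\sum_{k=0}^{m}(m+1-k)\,q^k.\tag{1.3}$$

(b) If $q=0$, then
$$P_{\mathbf b}(\tau=\infty)=\prod_{i<j}\frac{x_j-x_i}{x_j+x_i}.\tag{1.4}$$

The cases $m=1,2$ of (1.3) are (1.1), and its case $q=0$ is $2/(m+2)$.

**Theorem 3 (opposite sides of the step).** For step data and $\mathbf b=*\bullet^{x-1}\circ^{y-1}*$,
$$P_{\mathbf b}(\tau<\infty)=\int_0^1 f_x(1-r)\Big[(1+q)F_y(r)+\kappa\, r(1-r)f_y(r)\Big]\,dr.$$
For $q=0$ this equals $(x+1)!\,(y+1)!/(x+y+1)!$.

Together with particle–hole symmetry, Theorems 2 and 3 cover two second-class particles placed at any two sites of the step.

All three theorems come from a general result. Let $W=(W_i)_{i\in\mathbb Z}$ be the stationary configuration of leftward ASEP with uniform $[0,1]$ marginals, described in Section 2. The sequence $(v(W_i))$ has the law of the ASEP speed process. Put
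$$\mathcal A_N=\{\rho<W_i\le\lambda\text{ for }1\le i\le N\}.$$

For a real vector $w$, let $w^\downarrow$ be its decreasing rearrangement, and let $\operatorname{inv}(w)=\#\{i<j:w_i<w_j\}$. The random operation $\Theta_k$ exchanges $w_k$ and $w_{k+1}$, with probability $1$ if $w_k>w_{k+1}$ and with probability $q$ otherwise.

Let $\mathbf b^\circ=\bullet^h*^n\circ^{N-h-n}$ be the sorted version of $\mathbf b$. Choose bonds $k_1,\dots,k_\ell$ such that successive swaps at these bonds turn $\mathbf b^\circ$ into $\mathbf b$, each swap exchanging a strictly increasing pair. Apply $\Theta_{k_\ell},\dots,\Theta_{k_1}$, in this order and with independent randomness, to $(W_1,\dots,W_N)$. Let $\Gamma\in\mathbb R^n$ consist of entries $h+1,\dots,h+n$ of the result.

**Theorem 4.**

(a) Place particles of classes $1<\dots<N$, all between $\bullet$ and $\circ$, at sites $1,\dots,N$ in the Bernoulli background above. Their positions divided by $t$ converge jointly in distribution to $(v(W_i))_{1\le i\le N}$ conditioned on $\mathcal A_N$. Moreover, $P(\mathcal A_N)=z_N$.

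(b) For every word $\mathbf b$, the limit $\mu_{\mathbf b}$ exists and is carried by $\mathcal C$. For Borel $B\subset\mathcal C$,
$$\mu_{\mathbf b}(B)=E\big[(-q)^{\operatorname{inv}(\Gamma)}\mathbf 1\{\Gamma^\downarrow\in B\}\,\big|\,\mathcal A_N\big].\tag{1.5}$$

(c) For step data and any word with $n=2$, the collision probability is a polynomial in $q$ with rational coefficients, given by a finite algorithm.

Part (a) says that the speeds in a Bernoulli fan have the law of the speed process conditioned to lie in that fan.

## 2. Results used from the literature

**(I) Martin's queues [M].** There is a translation-invariant process $W$ with uniform marginals, stationary for leftward ASEP, with the following description.

Given $0=r_0<r_1<\dots<r_n<1$, assign type $j$ to site $i$ if $r_{j-1}<W_i\le r_j$, and a hole if $W_i>r_n$. The resulting law is the unique translation-ergodic stationary law with these densities. It is the equilibrium output of line $n$ in the following system, where sites play the role of time.

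At each time $x\in\mathbb Z$, lines $1,\dots,n$ are updated in order. The arrival at line $k$ is the customer, if any, that has just left line $k-1$. Line 1 has no arrivals. Line $k$ independently has a service with probability $r_k$.

- If there is no service, nothing leaves.
- A service is offered to the waiting customers and the arrival in increasing order of type. Each waiting customer accepts with probability $1-q$, and the arrival always accepts. The first to accept leaves. If nobody accepts, a new customer of type $k$ leaves.
- An arrival that does not leave joins the queue.

By uniqueness, $(1-W_{1-i})_i$ has the same law as $W$.

**(II) Colour–position symmetry [AAV, Lemma 3.1].** Let $T_k$ exchange entries $k,k+1$ of a sequence, with probability $1$ if they increase and with probability $q$ if they decrease. Apply a finite sequence of these operations to the identity permutation. The inverse of the result has the law obtained by applying the operations in reverse order.

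**(III) Hydrodynamics [AV, R].** Let $\zeta_t\in\{0,1\}^{\mathbb Z}$ be the occupation variables of leftward ASEP. Start from product measure with density $\rho$ on negative sites and $\lambda$ on the others. For $a<b$, in probability,
$$\frac1t\sum_{at\le i\le bt}\zeta_t(i)\longrightarrow\int_a^b\max\Big\{\rho,\min\Big\{\lambda,\frac{1+z/\kappa}{2}\Big\}\Big\}\,dz.$$

**(IV) Pfaffians.** For even $n$, de Bruijn's formula [dB] states that
$$\int_{u_1>\dots>u_n}\det[g_i(u_j)]\,du=\operatorname{Pf}\Big[\iint_{u>u'}\big(g_i(u)g_j(u')-g_j(u)g_i(u')\big)\,du\,du'\Big].$$
For odd $n$ the matrix is bordered by the column $(\int g_i)_i$. Schur's identity (see [S]) states that
$$\operatorname{Pf}\Big[\frac{x_j-x_i}{x_j+x_i}\Big]=\prod_{i<j}\frac{x_j-x_i}{x_j+x_i},$$
with a border of ones for odd $n$.

## 3. Time reversal for second-class particles

Consider one queue as in (I), in equilibrium, with arrival probability $\rho$ and service probability $\lambda$. Define two configurations $\xi,\eta\in\{\bullet,*,\circ\}^{\mathbb Z}$. Both equal $*$ exactly at the services nobody accepts. At other sites, $\xi_i=\bullet$ exactly when there is an arrival, and $\eta_i=\bullet$ exactly when there is a service.

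By (I), $\eta$ has the law of the projection of $W$ at thresholds $\rho,\lambda$. This also holds if $\rho=0$ or $\lambda=1$, when the queue is always empty.

The joint law on an interval has matrix form:
$$P(\xi_i=a_i,\ \eta_i=b_i\text{ for }l\le i\le m)=\pi\,M(a_l,b_l)\cdots M(a_m,b_m)\,\mathbf 1 .$$
The matrices are indexed by queue lengths $k\ge0$. With $\alpha=\rho\lambda$ and $\beta=(1-\rho)(1-\lambda)$, they are
$$M(\bullet,\bullet)=\alpha I,\quad M(\circ,\circ)=\beta I,\quad M(\bullet,\circ)=U,\quad M(\circ,\bullet)=D,\quad M(*,*)=A,$$
and all other $M(a,b)$ vanish. The only nonzero entries of $U,D,A$ are
$$U_{k,k+1}=\rho(1-\lambda),\qquad D_{k,k-1}=\lambda(1-\rho)(1-q^k),\qquad A_{k,k}=\lambda(1-\rho)q^k.$$
The sum of all the $M(a,b)$ is stochastic. Its stationary law $\pi$ satisfies
$$\pi_k(1-q^k)=\gamma\pi_{k-1},\qquad \gamma=\frac{\rho(1-\lambda)}{\lambda(1-\rho)}<1.\tag{3.1}$$
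Direct multiplication gives
$$UD-qDU=\kappa\alpha\beta I,\qquad UA=qAU,\qquad AD=qDA,\tag{3.2}$$
$$\pi D=\rho(1-\lambda)\pi,\qquad U\mathbf 1=\rho(1-\lambda)\mathbf 1.\tag{3.3}$$
Let $S$ be the common set of second-class sites of $\xi$ and $\eta$.

**Lemma 5.**

(a) The events $\{\xi_i\ne\circ\}$ for $i\le0$, the event $\{[1,N]\subset S\}$, and the events $\{\xi_i=\bullet\}$ for $i>N$ are mutually independent. Their probabilities are $\lambda$, $z_N$ and $\rho$ respectively.

(b) For each $y$, the events $\{\eta_i=\bullet\}$ for $i<y$ and $\{\eta_i\ne\circ\}$ for $i\ge y$ are mutually independent. Their probabilities are $\rho$ and $\lambda$ respectively.

*Proof.* By (3.3),
$$\pi(\beta I+D)=(1-\lambda)\pi,\qquad(\alpha I+U)\mathbf 1=\rho\mathbf 1,$$
which gives the factorization in (a). Part (b) follows in the same way from $\pi(\alpha I+D)=\rho\pi$ and $(\beta I+U)\mathbf 1=(1-\lambda)\mathbf 1$.

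Put $m_j=\sum_k\pi_kq^{jk}$. By (3.1), $m_j-m_{j+1}=\gamma q^jm_j$. Hence $\pi A^N\mathbf 1=(\lambda(1-\rho))^Nm_N=z_N$. ∎

Run rightward ASEP from $\xi$ and leftward ASEP from $\eta$. Let $S_s$ and $S'_s$ be their respective sets of second-class sites at time $s$.

**Proposition 6.** For every $t$, the processes $(S_s)_{0\le s\le t}$ and $(S'_{t-s})_{0\le s\le t}$ have the same law, after taking right-continuous versions.

For TASEP at a fixed time, the reversal between arrivals and departures appears in [FM]. The proof below uses the telescoping of the matrix ansatz [DJLS].

*Proof.* Put $\langle f,g\rangle=E[f(\xi)g(\eta)]$. Let $L$ and $L'$ be the rightward and leftward generators. We first prove that, for local $f,g$,
$$\langle Lf,g\rangle=\langle f,L'g\rangle.\tag{3.4}$$

Let $c(a,a')$ be $1$, $q$ or $0$ according as $a<a'$, $a>a'$ or $a=a'$. Consider a bond on which $\xi$ reads $aa'$ and $\eta$ reads $bb'$. The net probability inflow under $L$, minus that under $L'$, is represented by
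$$\Delta=c(a',a)M(a',b)M(a,b')-c(b,b')M(a,b')M(a',b)+\big(c(b',b)-c(a,a')\big)M(a,b)M(a',b').$$
Set $\theta(\bullet,\bullet)=-\kappa$, $\theta(\circ,\circ)=\kappa$, and $\theta=0$ otherwise. We claim that
$$\Delta=\big(\theta(a,b)-\theta(a',b')\big)M(a,b)M(a',b').\tag{3.5}$$
Both sides vanish if both pairs are constant, or if the pairs contain different numbers of $*$. The remaining cases are as follows, with $x,y\in\{\bullet,\circ\}$.

1. *No $*$, and exactly one pair is constant.* One of the two matrices is scalar, so they commute. Both sides equal $-\kappa M(a,b)M(a',b')$ if the nonconstant pair is $\bullet\circ$. They equal $\kappa M(a,b)M(a',b')$ if it is $\circ\bullet$.

2. *No $*$, and both pairs are nonconstant.* If both are $\bullet\circ$, then $\Delta=qDU-UD-\kappa\alpha\beta I=-2\kappa\alpha\beta I$. If both are $\circ\bullet$, the sign is reversed. If the pairs differ, the first two terms of $\Delta$ cancel and the third is zero.

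3. *One $*$ in each pair, at the same site.* For the pairs $x*$ and $y*$,
$$\Delta=\big(c(*,y)-c(x,*)\big)M(x,y)A=\theta(x,y)M(x,y)A.$$
For $*x$ and $*y$ we similarly get $-\theta(x,y)AM(x,y)$.

4. *One $*$ in each pair, at different sites.* If the other two letters agree, then $\Delta=0$. Otherwise $\Delta$ is $\pm(UA-qAU)$ or $\pm(AD-qDA)$, which vanishes by (3.2).

This proves (3.5).

Suppose $f,g$ depend only on $[l+1,m-1]$. Summing (3.5) over the bonds of $[l,m]$ gives
$$\langle Lf,g\rangle-\langle f,L'g\rangle=E\big[f(\xi)g(\eta)\big(\theta(\xi_l,\eta_l)-\theta(\xi_m,\eta_m)\big)\big].$$
The matrix $\sum_{a,b}\theta(a,b)M(a,b)=\kappa(\beta-\alpha)I$ is scalar. So each boundary term equals $\kappa(\beta-\alpha)\langle f,g\rangle$, and (3.4) follows.

Local functions form a core for both generators [L], so (3.4) extends to their domains. Differentiating $\langle e^{sL}f,e^{(t-s)L'}g\rangle$ in $s$ gives $\langle e^{tL}f,g\rangle=\langle f,e^{tL'}g\rangle$. By density this holds for all continuous $f,g$.

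If $\phi$ depends only on the second-class sites, then $\langle\phi f,g\rangle=\langle f,\phi g\rangle$. Therefore, for local functions $\phi_i$ of this kind,
$$\langle\phi_0e^{t_1L}\phi_1\cdots e^{t_kL}\phi_k,\,1\rangle=\langle1,\,\phi_ke^{t_kL'}\cdots\phi_1e^{t_1L'}\phi_0\rangle.$$
This is the required equality of finite-dimensional distributions. ∎

## 4. Proof of Theorem 4(a)

Label each second-class particle in the two processes of Section 3 by its initial site. Give label $i$ the value $i$ in the rightward process and the value $-i$ in the leftward process. Put $\bullet=-\infty$ and $\circ=+\infty$.

In both processes, adjacent labels swap at rate $1$ if they are in their original order, and at rate $q$ otherwise. Given the unlabelled trajectory, we may therefore generate the labels with independent rate-one clocks. A ring between two second-class particles applies the corresponding $T_k$ to the sequence of labels.

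For $i\in S_0$, let $\widetilde X_i(t)$ be the position of label $i$ in the rightward process. For $i\in S'_t$, let $Y_i(t)$ be the label at site $i$ in the leftward process.

**Step 1: a finite-time identity.** We claim that
$$\big(S_0,(\widetilde X_i(t))_{i\in S_0}\big)\overset d=\big(S'_t,(Y_i(t))_{i\in S'_t}\big).\tag{4.1}$$
By Proposition 6, we can couple the trajectories of $S$ and $S'$, together with their label clocks, as time reversals of each other. Almost surely, bonds where nothing happens during $[0,t]$ cut $\mathbb Z$ into finite blocks. In each block the two processes apply the same finite sequence of operations $T_k$ in opposite orders. By (II), the bijection $S_0\to S_t$ has the law of the inverse of the bijection $S'_0\to S'_t$. This is (4.1).

Condition the rightward process on $[1,N]\subset S_0$. Merge labels at most $0$ with $\bullet$, and labels greater than $N$ with $\circ$. By Lemma 5(a), the result is exactly the process in Theorem 4(a). The same lemma gives $P(\mathcal A_N)=z_N$.

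**Step 2: the limit of $Y_i(t)/t$.** Take $\eta$ to be the projection of $W$. Run the stationary leftward process $W(t)$ and the labelled leftward process under the basic coupling. For fixed $i$ and $\varepsilon>0$ we show that
$$P\big(i\in S'_t,\ |v^{-1}(Y_i(t)/t)-W_i(t)|>\varepsilon\big)\longrightarrow0.\tag{4.2}$$

Fix distinct $r,r'\in(\rho,\lambda)$ and put $y=\lceil v(r')t\rceil$. Let $\omega_s(j)=\mathbf 1\{W_j(s)\le r\}$. Let $\zeta_s(j)$ indicate that site $j$ holds either $\bullet$ or a label at least $y$. These are two leftward ASEPs under the basic coupling. The first has the Bernoulli$(r)$ law at all times. By Lemma 5(b), the second starts from the measure in (III), shifted by $y$.

Initially every site with $\zeta<\omega$ lies to the left of every site with $\zeta>\omega$. This ordering persists. Indeed, discrepancies are never created, and a ring between two opposite discrepancies destroys both.

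By (III), the macroscopic density of $\zeta_t$ at site $i$ is $r'$.

- If $r'<r$, choose $\delta>0$ small. With probability tending to one, $[\delta t,2\delta t]$ contains a site with $\zeta_t<\omega_t$. Hence $P(\zeta_t(i)>\omega_t(i))\to0$.
- If $r'>r$, the same argument on $[-2\delta t,-\delta t]$ gives $P(\zeta_t(i)<\omega_t(i))\to0$.

On $\{i\in S'_t\}$, we have $\zeta_t(i)=1$ exactly when $v^{-1}(Y_i(t)/t)\le r'$. Apply the two limits to all $r,r'$ in a finite grid in $(\rho,\lambda)$. Since $W_i(t)$ is uniform, the cells near the endpoints have vanishing probability as the mesh tends to zero. This proves (4.2).

Finally, $\{[1,N]\subset S'_t\}$ is the event $\mathcal A_N$ for $W(t)$, and $W(t)$ has the law of $W$. Equations (4.1) and (4.2) prove Theorem 4(a). ∎

## 5. Proof of Theorem 4(b) and (c)

### 5.1 Changing the initial word

Give the $n$ second-class particles of $\mathbf b$ distinct values, increasing from left to right. Let $\widehat X_i(t)$ be the position of the $i$th value, and put $\widehat R_i(t)=v^{-1}(\widehat X_i(t)/t)$. We claim that
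$$\widehat R(t)\Longrightarrow\Gamma\text{ conditioned on }\mathcal A_N.\tag{5.1}$$
The argument adapts the treatment of finite perturbations in [BB].

In the process of Theorem 4(a), condition on the unlabelled trajectory of the $N$ intermediate particles and on their label clocks. The labels undergo a finite sequence of operations $T_k$. By (II), the vector of positions indexed by label has the law obtained by applying the reversed sequence to the increasing vector of occupied positions.

Now insert $T_{k_1},\dots,T_{k_\ell}$ before time zero. In law, this applies $T_{k_\ell},\dots,T_{k_1}$ to the final position vector. The inserted operations are deterministic swaps. After merging labels at most $h$ with $\bullet$, and labels greater than $h+n$ with $\circ$, they produce $\mathbf b$ with its second-class values in increasing order.

Since $v$ is decreasing, $T_k$ on positions becomes $\Theta_k$ on the variables $v^{-1}(\cdot/t)$. The kernel $\Theta_k$ is weakly continuous, including at ties, where a swap has no effect. Thus Theorem 4(a) gives (5.1).

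### 5.2 Detecting collisions

For bounded $\phi$ we have
$$E_{\mathbf b}[\phi(R(t));\,\tau>t]=E\big[(-q)^{\operatorname{inv}(\widehat R(t))}\phi(\widehat R(t)^\downarrow)\big].\tag{5.2}$$
The two-particle version of this observation is used in [AAV].

To prove (5.2), condition on the unlabelled trajectory. Let $a(s)$ be the number of bonds occupied by two second-class particles at time $s$. Rings on these bonds do not affect that trajectory. The conditional probability of $\{\tau>t\}$ is therefore
$$\exp\Big(-(1+q)\int_0^ta(s)\,ds\Big).$$

Now apply the label generator to $(-q)^j$, where $j$ is the number of inversions. An adjacent pair in its original order contributes $(-q)^{j+1}-(-q)^j$. An inverted pair contributes $q\big((-q)^{j-1}-(-q)^j\big)$. Both equal $-(1+q)(-q)^j$. The conditional mean of $(-q)^{\operatorname{inv}}$ is thus the same exponential, which proves (5.2).

Let $\phi$ be continuous with compact support in the open chamber $\{u_1>\dots>u_n\}$. Then $w\mapsto(-q)^{\operatorname{inv}(w)}\phi(w^\downarrow)$ is bounded and continuous. By (5.1) and (5.2), the measures $P_{\mathbf b}(\tau>t,R(t)\in\cdot)$ converge vaguely on the open chamber to the measure in (1.5). Call this measure $\mu$. It is carried by $\mathcal C$.

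We must still show that no mass is lost to equal speeds.

### 5.3 Equal speeds carry no mass

**Lemma 7.** Let $n\ge2$ and let $d(t)$ be the smallest gap between second-class particles. Then
$$\lim_{\varepsilon\downarrow0}\limsup_{T\to\infty}\frac1T\int_0^TP_{\mathbf b}\big(\tau>t,\ d(t)\le\varepsilon T\big)\,dt=0.$$

*Proof.* First let $\mathbf b=**$. By (5.2) and (4.1),
$$\begin{aligned}z_2P_{**}(\tau>t,\,d(t)\le K)={}&P\big(1,2\in S'_t,\ 0<Y_2(t)-Y_1(t)\le K\big)\\&-qP\big(1,2\in S'_t,\ 0<Y_1(t)-Y_2(t)\le K\big).\end{aligned}$$

For labels $i<j$ in the leftward process, let $J(k;i,j)$ count their swaps at bond $k$ during $[0,T]$. Count a swap as $+1$ if it inverts the pair and as $-1$ otherwise. Put $J=0$ if either label is absent. The time integral of the right side above is
$$\sum_{i,j:\ 0<j-i\le K}EJ(1;i,j)=\sum_{0<j\le K}E\sum_kJ(k;0,j).$$
This equality uses translation invariance. The sums converge absolutely because a bond has at most $(1+q)T$ rings on average. Swaps of a fixed pair alternate in sign, so $\sum_kJ(k;0,j)\in\{0,1\}$. Hence, for all $T$,
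$$\int_0^TP_{**}(\tau>t,\,d(t)\le K)\,dt\le K/z_2.\tag{5.3}$$

Next let $\mathbf b$ be any word with $n=2$. The law $P_{\mathbf b^\circ}$ is a shift of $P_{**}$ conditioned on an event of probability $\lambda^h(1-\rho)^{N-h-2}>0$. So (5.3) holds for $\mathbf b^\circ$ up to a constant factor.

Fix $\delta>0$. With probability $c_\delta>0$, the only rings on bonds $0,\dots,N$ during $[0,\delta]$ are rate-one rings at $k_1,\dots,k_\ell$, in that order. On this event $\mathbf b^\circ$ becomes $\mathbf b$ without a collision, and the two outer half-lines evolve in isolation.

Couple each half-line with a stationary Bernoulli ASEP on $\mathbb Z$. They agree until the boundary bond of the full-line process rings, which happens by time $\delta$ with probability at most $2\delta$. The conditional law at time $\delta$ is therefore within total variation distance $4\delta$ of the initial law of $P_{\mathbf b}$. The Markov property gives
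$$P_{\mathbf b}(\tau>t,\,d(t)\le K)\le4\delta+c_\delta^{-1}P_{\mathbf b^\circ}\big(\tau>t+\delta,\,d(t+\delta)\le K\big).$$
Average over $[0,T]$ with $K=\varepsilon T$. Let $T\to\infty$, then $\varepsilon\to0$, then $\delta\to0$.

For general $n$, fix a consecutive pair of second-class particles. Replace those to its left by $\bullet$ and those to its right by $\circ$. This does not change the pair's trajectories before $\tau$. A union bound over the $n-1$ pairs completes the proof. ∎

By (5.1), the measures $P_{\mathbf b}(\tau>t,R(t)\in\cdot)$ are tight in $\mathbb R^n$ as $t\to\infty$. Vague convergence then gives
$$\limsup_{t\to\infty}P_{\mathbf b}(\tau>t,\,d(t)\ge\varepsilon t)\le\mu(\mathcal C).$$
Since $P_{\mathbf b}(\tau>t)\downarrow P_{\mathbf b}(\tau=\infty)$, averaging in $t$ and applying Lemma 7 yields $P_{\mathbf b}(\tau=\infty)\le\mu(\mathcal C)$. The opposite inequality follows from vague convergence. Thus the total masses converge and the convergence is weak. The case $n=1$ is already contained in (5.1). This proves Theorem 4(b). ∎

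### 5.4 Polynomiality

Take step data and $n=2$. For $0<r<r'<1$ put
$$G(r,r')=\mu_{\mathbf b}(u_1>r',\,u_2\le r)=P(\Gamma_1>r',\,\Gamma_2\le r)-qP(\Gamma_1\le r,\,\Gamma_2>r').\tag{5.4}$$
The operations $\Theta_k$ commute in law with projection at thresholds $r,r'$. Hence $G$ is a finite $\mathbb Z[q]$-linear combination of cylinder probabilities of the configuration $\eta$ of Section 3, taken with parameters $(r,r')$ in place of $(\rho,\lambda)$.

Use (3.2) to write each matrix product as a combination of terms $D^aA^kU^b$. Evaluate these using (3.3) and $\pi A^k\mathbf 1=z_k$. This computes $G$ as an element of $\mathbb Z[q,r,r']$. Integrating $-\partial_r\partial_{r'}G$ over $0<r<r'<1$ gives $P_{\mathbf b}(\tau=\infty)$ and proves Theorem 4(c). ∎

## 6. Determinant identities

### 6.1 A pointwise identity

For a real sequence $w$, thresholds $r_1>\dots>r_n$, and sites $\mathbf x=(x_1<\dots<x_n)$ with $x_1\ge1$, define
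$$\psi_r(x;w)=\mathbf 1\{w_x>r\}\,q^{\#\{1\le k<x:\ w_k\le r\}},\qquad\mathcal D_{\mathbf x}(w)=\det[\psi_{r_j}(x_i;w)]_{i,j\le n}.$$
Also put
$$I_{\mathbf r}=\{u:\ u_1>r_1\ge u_2>r_2\ge\dots\ge u_n>r_n\}.$$

**Lemma 8.**

(a) For $w\in\mathbb R^n$,
$$\mathcal D_{(1,\dots,n)}(w)=(-q)^{\operatorname{inv}(w)}\mathbf 1\{w^\downarrow\in I_{\mathbf r}\}.$$

(b) Suppose $k\in\mathbf x$ and $k+1\notin\mathbf x$. Let $\mathbf x'$ be obtained by replacing $k$ with $k+1$. Then $E\,\mathcal D_{\mathbf x}(\Theta_kw)=\mathcal D_{\mathbf x'}(w)$.

*Proof.* Suppose $w_k>w_{k+1}$, and let $w'$ be $w$ with these two entries exchanged. Checking the three possible locations of $r$ gives
$$\psi_r(k;w')=\psi_r(k+1;w),\qquad\psi_r(k+1;w')=q\psi_r(k;w)+\kappa\psi_r(k+1;w).\tag{6.1}$$
The other rows do not change. A determinant containing both rows $k,k+1$ is therefore multiplied by $-q$.

It thus suffices to prove (a) for weakly decreasing $w$. The entries are then $\mathbf 1\{w_i>r_j\}$. If $w\in I_{\mathbf r}$, the matrix is triangular with unit diagonal. Otherwise it has a zero row or two equal rows.

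For (b), only row $k$ changes. The first identity in (6.1) gives $E\psi_r(k;\Theta_kw)=\psi_r(k+1;w)$. For the increasing pair, the two identities give
$$E\psi_r(k;\Theta_kw')=q\psi_r(k;w)+\kappa\psi_r(k;w')=\psi_r(k+1;w').$$
If $w_k=w_{k+1}$, rows $k$ and $k+1$ agree. ∎

### 6.2 The expected determinant

The rows of the next determinant are dependent. Nevertheless, its expectation is the determinant of the expectations.

**Proposition 9.** Let $N_r(x)=\#\{1\le i\le x:W_i\le r\}$. For $r_1,\dots,r_n\in(0,1)$ and integers $x_1,\dots,x_n\ge0$,
$$E\det\big[q^{N_{r_j}(x_i)}\big]=\det\big[(1-\kappa r_j)^{x_i}\big].\tag{6.2}$$

The proof uses a linear recursion with martingale noise, analogous to the four-point relation of Borodin and Gorin [BG] for the stochastic six-vertex model.

*Proof.* Both sides are alternating in the thresholds, so assume $r_1<\dots<r_n$. Put $s_j=1-\kappa r_j$ and use the queues in (I).

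Let $N_k^j(x)$ count customers of type at most $j$ leaving line $k$ at times $1,\dots,x$. Let $Q_k^j(x)$ count such customers waiting at line $k$ after time $x$. Define vectors $H_k(x)\in\mathbb R^n$ by
$$H_k^j(x)=\begin{cases}q^{\,N_k^j(x)+\sum_{l>k}Q_l^j(0)},&j\le k,\\0,&j>k.\end{cases}$$
Thus $H_0=0$ and $H_n(x)=(q^{N_{r_j}(x)})_j$. Conservation of customers gives
$$H_{k-1}^j(x)=q^{Q_k^j(x)}H_k^j(x)\qquad(j<k).\tag{6.3}$$

Order the updates $(x,k)$ lexicographically, and condition on everything before $(x,k)$. If there is no service, then $H_k(x)=H_k(x-1)$. If there is a service, we claim that the conditional mean of $H_k(x)$ is
$$qH_k(x-1)+H_{k-1}(x)-qH_{k-1}(x-1).\tag{6.4}$$
This is immediate for coordinates $j\ge k$. For $j<k$ there are two cases.

- If a customer of type at most $j$ arrives, such a customer leaves. The last two terms of (6.4) cancel, as required.
- Otherwise such a customer leaves with probability $1-q^{Q_k^j(x-1)}$. By (6.3), the mean is $qH_k^j(x-1)+\kappa H_{k-1}^j(x-1)$. This is again (6.4).

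Averaging over the service yields
$$H_k(x)=s_kH_k(x-1)+r_k\big(H_{k-1}(x)-qH_{k-1}(x-1)\big)+\epsilon_{x,k},\tag{6.5}$$
where the $\epsilon_{x,k}$ are bounded vector-valued martingale differences.

Without the noise, (6.5) is a linear recursion in $x$. Its matrix is triangular in the line index, with distinct diagonal entries $s_1,\dots,s_n$. Consequently
$$H_n(x)=\sum_{j=1}^ns_j^xV_j+\mathcal E(x).\tag{6.6}$$
Here the $V_j$ are bounded random vectors determined at time $0$, and $\mathcal E(x)$ is a finite combination of the $\epsilon$'s with deterministic scalar coefficients.

Expand $\det[H_n(x_i)]$ multilinearly. A term containing the same noise vector twice is zero. Any other term containing noise is linear in its latest noise vector, and all its other rows are determined before that update. Such a term has mean zero. Hence
$$E\det[H_n(x_i)]=C\det[s_j^{x_i}],$$
where $C=E\det[V_1,\dots,V_n]$ does not depend on the $x_i$.

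We show that $C=1$ by induction on $n$. Choose $x_i=i-1$, so that $\det[s_j^{x_i}]\ne0$. The first row on each side of (6.2) then consists of ones. Expanding along this row reduces (6.2) to its case $n-1$, and the empty determinant starts the induction. ∎

We also need a conditional version.

**Proposition 10.** For $1\ge\lambda>r_1>\dots>r_n>0$ and $1\le x_1<\dots<x_n\le N$,
$$E\big[\mathcal D_{\mathbf x}(W)\,\big|\,W_1,\dots,W_N\le\lambda\big]=\det[F_{x_i}(r_j)].\tag{6.7}$$

*Proof.* Again put $s_j=1-\kappa r_j$. Observe that
$$\kappa\,\psi_r(x;W)=q^{N_r(x)}-q\cdot q^{N_r(x-1)}.\tag{6.8}$$
For $\lambda=1$, the claim follows from (6.2) by multilinearity.

Let $\lambda<1$. Use the thresholds $r_j$, in increasing order, for $n$ lines, and add line $n+1$ with service probability $\lambda$. Define the vectors $H_k$ for this larger system, keeping only their first $n$ coordinates.

The conditioning says that line $n+1$ has services at times $1,\dots,N$. This event is independent of the state at time $0$ and of all other random choices. Under it, (6.6) still holds for line $n$. For $1\le x\le N$, (6.4) gives
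$$H_{n+1}(x)-qH_{n+1}(x-1)=H_n(x)-qH_n(x-1)+\epsilon_{x,n+1},$$
with further martingale differences. Combining this with (6.8) and the same multilinear expansion shows that the left side of (6.7) equals
$$C'\det[s_j^{x_i-1}],$$
where $C'$ depends on neither $\mathbf x$ nor $N$.

To find $C'$, take $N=n$ and $\mathbf x=(1,\dots,n)$, and put $r_0=\lambda$. Consider the matrix with columns $j=0,\dots,n$, a first row of ones, and further rows $(\psi_{r_j}(i;w))_j$ for $i=1,\dots,n$. Its determinant is
$$\mathcal D_{(1,\dots,n)}(w)\,\mathbf 1\{w_1,\dots,w_n\le\lambda\}.$$
Indeed, (6.1) reduces this assertion to weakly decreasing $w$. If $w_1>\lambda$, the first two rows agree. Otherwise the first column is $(1,0,\dots,0)^{\mathsf T}$.

By (6.2) with $n+1$ thresholds and by (6.8), the expectation of this determinant at $w=W$ is obtained by replacing $\psi_{r_j}(i;W)$ with $(1-r_j)s_j^{i-1}$. This is a polynomial in $-r_j$ of degree $i$ with leading coefficient $\kappa^{i-1}$. The Vandermonde formula gives
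$$E\big[\mathcal D_{(1,\dots,n)}(W);\,W_1,\dots,W_n\le\lambda\big]=\kappa^{n(n-1)/2}\prod_{0\le j<k\le n}(r_j-r_k)=\det\big[(\lambda-r_j)s_j^{i-1}\big]_{i,j=1}^n.\tag{6.9}$$
The conditioning event has probability $\lambda^n$. Thus $C'=\prod_{j=1}^n(1-r_j/\lambda)$, which proves (6.7). ∎

## 7. The closed formulas

Suppose $\mathbf b$ has second-class particles at $\mathbf x$ and holes elsewhere. Then $h=0$, and each swap $k_1,\dots,k_\ell$ moves a second-class particle right onto a hole. Apply (1.5) and Lemma 8(a), and then apply Lemma 8(b) successively to $k_1,\dots,k_\ell$. This gives
$$\mu_{\mathbf b}(I_{\mathbf r})=E[\mathcal D_{\mathbf x}(W)\mid\mathcal A_N],\qquad\mathbf r\in\mathcal C.\tag{7.1}$$

These values determine $\mu_{\mathbf b}$. Taking differences in $r_n$, then $r_{n-1}$, and so on gives the mass of every product of separated, ordered half-open intervals in $(\rho,\lambda)$.

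For integrable functions $g_i$, integration and column operations give
$$\int_{I_{\mathbf r}\cap\,\mathcal C}\det[g_i(u_j)]\,du=\det\Big[\int_{r_j}^\lambda g_i\Big].\tag{7.2}$$

### Proof of Theorem 2

When $\rho=0$, (7.1) and Proposition 10 give $\mu_{\mathbf b}(I_{\mathbf r})=\det[F_{x_i}(r_j)]$. By (7.2), the density is $\det[f_{x_i}(u_j)]$. Each $f_x$ has integral one on $[0,\lambda]$, so de Bruijn's formula gives (1.2).

For step data and $\mathbf x=(1,m+1)$, the collision probability is
$$2\int_0^1(1-r)\big((1-r)+qr\big)^m\,dr.$$
Expanding the power and evaluating the beta integrals gives (1.3).

If $\lambda=1$ and $q=0$, then $F_x(r)=(1-r)^x$ and $e(x,y)=(y-x)/(y+x)$. Schur's identity gives (1.4). ∎

### Proof of Theorem 1

Take $N=n$ and $\mathbf x=(1,\dots,n)$ in (7.1). By Lemma 8(a), the determinant vanishes unless all $W_i>r_n>\rho$. The lower restrictions in $\mathcal A_n$ may therefore be dropped from the numerator. Equation (6.9) gives
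$$\mu_{\mathbf b}(I_{\mathbf r})=z_n^{-1}\det\big[(\lambda-r_j)(1-\kappa r_j)^{i-1}\big].$$
By (7.2), the density is $z_n^{-1}\det[g_i(u_j)]$, where
$$g_i(u)=-\frac{d}{du}\big[(\lambda-u)(1-\kappa u)^{i-1}\big].$$
This is a polynomial in $-u$ of degree $i-1$ with leading coefficient $i\kappa^{i-1}$. The Vandermonde formula gives the stated density.

The case $x_i=i$ of (1.4) says that
$$\int_{1>u_1>\dots>u_n>0}n!\prod_{i<j}(u_i-u_j)\,du=\prod_{i<j}\frac{j-i}{j+i}.$$
Rescaling $[0,1]$ to $[\rho,\lambda]$ gives the total mass. ∎

### Proof of Theorem 3

Shift indices so that the window is $[1-x,y]$. The swaps act separately on $[1-x,0]$ and $[1,y]$. Hence $\Gamma_1$ and $\Gamma_2$ are conditionally independent given $W$. Lemma 8(b) with $n=1$, and its mirror image, give
$$P(\Gamma_2>r\mid W)=\psi_r:=\psi_r(y;W),$$
$$P(\Gamma_1\le r\mid W)=\varphi_r:=\mathbf 1\{W_{1-x}\le r\}\,q^{\#\{1-x<k\le0:\ W_k>r\}}.$$
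Their means are $\Psi(r)=F_y(r)$ and $\Phi(r)=F_x(1-r)$. For $r<r'$, equation (5.4) becomes
$$G(r,r')=E[(1-\varphi_{r'})(1-\psi_r)]-qE[\varphi_r\psi_{r'}].\tag{7.3}$$

Use the two-line system with parameters $r,r'$. The variables $\varphi_r,\varphi_{r'}$ are determined by its history up to time $0$. The variable $\psi_{r'}$ depends only on later services, so it is independent of $\varphi_r$.

Let $Q$ be the queue length at time $0$. The first coordinates in (6.5) start from $H_2^1(0)=1$ and $H_1^1(0)=q^Q$. By (6.5) and (6.8), the conditional mean of $\psi_r$ given the history is
$$\Psi(r')+C\,q^Q$$
for a deterministic $C$. Taking expectations gives $C=(\Psi(r)-\Psi(r'))/Eq^Q$. It follows that
$$\frac{\operatorname{Cov}(\varphi_{r'},\psi_r)}{(\Phi(r')-\Phi(r))(\Psi(r)-\Psi(r'))}\tag{7.4}$$
does not depend on $y$. By the symmetry $W_i\mapsto1-W_{1-i}$, it does not depend on $x$ either.

For $x=y=1$, Theorem 1 gives $G=\kappa r(1-r')(1+r'-r)$. By (7.3), the covariance is then $\kappa r(1-r')(r'-r)$. So (7.4) equals $\kappa r(1-r')/(r'-r)$. For all $x,y$ we obtain
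$$G(r,r')=(1-\Phi(r'))(1-\Psi(r))-q\Phi(r)\Psi(r')+\kappa r(1-r')\frac{(\Phi(r')-\Phi(r))(\Psi(r)-\Psi(r'))}{r'-r}.$$

This is a polynomial, and $G(r,1)=0$. Integrating $-\partial_r\partial_{r'}G$ over $0<r<r'<1$ gives
$$P_{\mathbf b}(\tau=\infty)=\int_0^1\partial_rG(r,r')\big|_{r'=r}\,dr=\int_0^1\big[-(1-\Phi)\Psi'-q\Phi'\Psi+\kappa r(1-r)\Phi'\Psi'\big]\,dr.$$
Integration by parts turns the first term into $1-\int_0^1\Phi'\Psi$. Since $\Phi'(r)=f_x(1-r)$ and $\Psi'=-f_y$, this proves the integral formula.

For $q=0$, its two beta integrals sum to
$$\frac{x!\,y!}{(x+y)!}\Big(1+\frac{xy}{x+y+1}\Big)=\frac{(x+1)!\,(y+1)!}{(x+y+1)!}.\qquad∎$$
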